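\documentclass[12pt,a4paper]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
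\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\depth}{\operatorname{depth}}

\begin{document}
\title{Density functions for filtrations in local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Noetherian local ring of dimension $d\geq 1$ and $\qq$ an ideal of definition. We prove that the $\qq$-adic density function of every filtration of ideals in $R$ exists as a limit outside a finite set if and only if the nilradical of $\widehat R$ has dimension less than $d$. The exceptional points are values of the Rees valuations of $\qq$ on the filtration, and the resulting bound on their number is attained. When $d\geq 2$, the density function of a saturated filtration is convex and has a locally Lipschitz derivative outside a finite set. The case of a standard graded domain settles a conjecture of Das and Truong. For such a domain over an infinite field, we also determine all density functions and all saturation density functions.
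\end{abstract}

\maketitle

\section{Introduction}

A multiplicity records the growth of a sequence of lengths by a single number. A \emph{density function} records how that growth is distributed among the degrees, and returns the multiplicity upon integration. Trivedi \cite{Tri18} constructed such a function for the Hilbert--Kunz multiplicity. Das, Roy and Trivedi \cite{DRT25} did so for Noetherian filtrations and saturated powers of graded ideals, and asked at the end of their introduction whether the theory has a counterpart over local rings. Das and Truong \cite{DT26} then treated arbitrary filtrations of graded ideals in a standard graded domain over an algebraically closed field. Their main theorem \cite[Theorem 3.4]{DT26} says that the density function is a limit away from the Waldschmidt constant, and is continuous and log-concave to the right of it. They deduce a local version when the associated graded ring of the maximal ideal is such a domain.

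In this article $(R,\mm,k)$ is a Noetherian local ring of dimension $d\geq 1$ and $\qq$ is an $\mm$-primary ideal. For a filtration $\II=\{I_n\}_{n\in\NN}$ of ideals of $R$, we study
\[
f_{\II}(x)=\limsup_{n\to\infty}\frac{\lambda\big((I_n\cap \qq^{\lfloor xn\rfloor})/(I_n\cap \qq^{\lfloor xn\rfloor+1})\big)}{n^{d-1}/d!},
\]
where $\lambda$ denotes length. For graded ideals and $\qq=\mm$, the numerator is $\dim_k (I_n)_{\lfloor xn\rfloor}$, and $f_\II$ is the function of \cite{DRT25,DT26}. Our aim is to find the exact range of validity of the theorem of Das and Truong, and the exact regularity of $f_\II$.

\subsection*{Limit existence and Rees valuations}
Suppose that the nilradical of $\widehat R$ has dimension less than $d$. Let $v_1,\ldots,v_s$ be the Rees valuations of $\qq$ on the $d$-dimensional components of $\widehat R$, and put
\[
\omega_i=\lim_{n\to\infty}\frac{v_i(I_n)}{n\,v_i(\qq)}.
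\]
Theorem \ref{main} shows that $f_\II$ is a limit, and is continuous, at every $x>0$ other than $\omega_1,\ldots,\omega_s$. It also writes $f_\II$ as a sum of $s$ terms, each of which is the $(d-1)$-st power of a concave function on a half-line and is zero elsewhere. Nothing is assumed about the residue field, the characteristic, or $\gr_\qq(R)$. By Theorem \ref{sharp}, the condition on the nilradical is necessary, and for every pair $(R,\qq)$ satisfying it some adic filtration has exactly $s$ discontinuities.

The condition on the nilradical is the one that Cutkosky \cite{Cut14} proved equivalent to the convergence of $\lambda(R/I_n)/n^d$ for all graded families of $\mm$-primary ideals; the necessity there is due to Dao and Smirnov. Limits of that type correspond to integrals of $f_\II$, as do the local volumes of Fulger \cite{Ful13}. A related measure, for pairs of $\mm$-primary filtrations, was constructed by Blum, Liu and Qi \cite{BLQ24}. For graded domains, the concavity goes back to Boucksom and Chen \cite{BC11}; see also \cite[Theorem 5.3]{BHJ17}.

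Passing to $\gr_\qq(R)$ does not prove Theorem \ref{main}, because that ring can be generically nonreduced even when $R$ is a complete domain. We instead let the orders of vanishing along $v_1,\ldots,v_s$ vary independently, and apply the method of Newton--Okounkov bodies \cite{Oko96,LM09,KK12,Cut14} in the residue field of each $v_i$. The $i$-th term of $f_\II$ then begins at a threshold $\alpha_i\geq\omega_i$. The inequality can be strict, and in that case we show that there is no jump at $\alpha_i$ by comparing lengths along the sides of a small parallelogram (Proposition \ref{nojump}). This is an analogue, for arbitrary filtrations, of the continuity of restricted volumes along divisors proved in \cite{BFJ09}.

\subsection*{Saturated filtrations and convexity}
Das and Truong conjectured that, for a filtration of graded ideals in a standard graded domain over an algebraically closed field and a graded ideal $J\subseteq\mm$, the density function of $\{I_n:J^\infty\}$ is continuous on $\RR$ and of class $C^1$ outside a finite set \cite[Conjecture 1.1]{DT26}. They proved this for polynomial rings, for Noetherian $\II$, and in dimension two. The case of $\{I^n:\mm^\infty\}$ is in \cite{DRT25}.

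We prove the conjecture, in a stronger form and without a grading. By Theorem \ref{saturated}, if $R$ is as above, $d\geq2$, and $I_n:\mm=I_n$ for all $n$, then $f_\II$ is \emph{convex} on $\RR$, and its derivative exists and is locally Lipschitz outside $\{\alpha_1,\ldots,\alpha_s\}$. The convexity comes from cutting by a generic element of $\qq$, which turns $f_\II$ into a difference of volumes of convex sets. It bounds the second differences of $f_\II$ from below, while Theorem \ref{main} bounds them from above. The differentiability of volumes of divisors \cite{BFJ09,LM09}, on which the Noetherian case in \cite{DT26} rests, is not used.

\subsection*{Which functions occur}
For a standard graded domain $R$ of dimension $d\geq 2$ over an infinite field, Theorem \ref{classification} gives a complete answer. Let $\alpha\geq0$, and let $\phi$ be a concave function on $(\alpha,\infty)$ with $x-\alpha\leq\phi(x)\leq x$. On $(\alpha,\infty)$, the density functions of filtrations of nonzero graded ideals with Waldschmidt constant $\alpha$, and those of the saturated ones, are exactly the functions
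\[
d\,e(R)\,\phi(x)^{d-1}\qquad\text{and}\qquad d(d-1)\,e(R)\int_\alpha^x\phi(t)^{d-2}\,dt,
\]
respectively. More generally, the condition $\depth R/I_n\geq r$ with $r\leq d-1$ makes $f_\II$ an $r$-fold integral; for $r\geq2$ we prove the converse only when $R$ is Cohen--Macaulay. It follows that the regularity in Theorem \ref{saturated} cannot be raised to $C^2$.

Section \ref{sec2} contains the convex geometry that we need. Theorem \ref{main} and its optimality are proved in Section \ref{sec3}. Section \ref{sec4} gives a Brunn--Minkowski inequality, an approximation result, and a local density function for the epsilon multiplicity. Saturated filtrations are the subject of Section \ref{sec5}, and the graded classification that of Section \ref{sec6}.

\section{Cones associated to multigraded linear series}\label{sec2}

For $S\subseteq\ZZ^N$, let $\Con(S)$ be the smallest closed convex cone containing $S$. We use the following case of \cite[Theorem 1.6]{KK12}, obtained by applying that theorem to the cone over $Q$.

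\begin{theorem}[Kaveh and Khovanskii]\label{KK}
Let $S\subseteq\ZZ^N$ be a semigroup which generates $\ZZ^N$ as a group, and let $Q$ be a compact convex subset of the interior of $\Con(S)$ with $0\notin Q$. Then $nQ\cap\ZZ^N\subseteq S$ for all $n\gg0$.
\end{theorem}

Let $\kappa/k$ be a finitely generated field extension of transcendence degree $\tau\geq0$. Choose a regular closed point on an affine model of $\kappa$. A regular system of parameters at this point defines a surjective valuation $\nu\colon\kappa^\times\to\ZZ^\tau$, for the lexicographic order, which is trivial on $k$. Its residue field is that of the point, and so has finite degree $\rho$ over $k$.

\begin{definition}\label{admissible}
A family $W=\{W(\gamma)\}_{\gamma\in\ZZ^l}$ of $k$-subspaces of $\kappa$, with support $\Sigma=\{\gamma\mid W(\gamma)\neq0\}$, is \emph{admissible} if
\begin{enumerate}[$(a)$]
\item $1\in W(0)$ and $W(\gamma)W(\gamma')\subseteq W(\gamma+\gamma')$;
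\item $\dim_kW(\gamma)\leq C(1+|\gamma|)^\tau$ for some constant $C$;
\item $\Sigma$ generates the group $\ZZ^l$, and $\Con(\Sigma)\neq\RR^l$;
\item for each finite set $Z\subset\kappa$ there are $w\in\kappa^\times$ and $\gamma$ with $wZ\subseteq W(\gamma)$.
\end{enumerate}
\end{definition}

For such a family, $\Gamma=\{(\nu(w),\gamma)\mid 0\neq w\in W(\gamma)\}$ is a semigroup. By $(c)$, and by $(d)$ applied to the sets $\{1,z\}$, it generates $\ZZ^{\tau+l}$. Let $\CC$ and $\OO$ be the \emph{interiors} of $\Con(\Gamma)$ and $\Con(\Sigma)$. Then $\OO$ is the projection of $\CC$, we have $0\notin\OO$, and
\begin{equation}\label{absorb}
\overline{\OO}+\OO\subseteq\OO.
\end{equation}
For $\gamma\in\RR^l$ put
\[
\Delta_\gamma=\{\by\in\RR^\tau\mid(\by,\gamma)\in\CC\},\qquad \vol_W(\gamma)=\rho\cdot\vol_\tau(\Delta_\gamma),
\]
where a point has $0$-dimensional volume $1$. Thus $\vol_W$ is positive on $\OO$ and zero elsewhere.

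The next proposition combines the global Okounkov cone of \cite[Section 4]{LM09} with the treatment of residue field extensions in \cite{Cut14}. We include a proof, since we need it over any field and along arbitrary sequences of degrees.

\begin{proposition}\label{volume}
Let $W$ be admissible.
\begin{enumerate}[$(i)$]
\item If $\gamma_n\in\ZZ^l$ and $\gamma_n/n\to\gamma\notin\partial\OO$, then $\dim_kW(\gamma_n)/n^\tau\to\vol_W(\gamma)$.
\item On $\OO$, the function $\vol_W$ is finite, continuous and homogeneous of degree $\tau$. If $\tau\geq1$, then $\vol_W^{1/\tau}$ is superadditive and concave on $\OO$.
\item $\vol_W(\gamma+\gamma')\geq\vol_W(\gamma)$ for all $\gamma\in\RR^l$ and $\gamma'\in\OO$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$. If $\gamma\notin\overline\OO$, then $W(\gamma_n)=0$ for $n\gg0$. Let $\gamma\in\OO$, and write $\Gamma_{\beta}=\nu(W(\beta)\setminus\{0\})$ for $\beta\in\ZZ^l$. Given a compact convex set $Q\subset\Delta_\gamma$, there is a closed ball $B$ around $\gamma$ with $Q\times B\subset\CC$. Theorem \ref{KK} gives $nQ\cap\ZZ^\tau\subseteq\Gamma_{\gamma_n}$ for $n\gg0$. Hence
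\[
\liminf_{n\to\infty}\#\Gamma_{\gamma_n}/n^\tau\geq\vol_\tau(\Delta_\gamma).
\]
Elements with distinct values are linearly independent, so by $(b)$ the nonempty open convex set $\Delta_\gamma$ has finite volume and is therefore bounded. If $(\by,0)\in\overline\CC$, then $\Delta_\gamma+\by\subseteq\Delta_\gamma$, so $\by=0$. Consequently $|\by|\leq C'|\beta|$ for all $(\by,\beta)\in\overline\CC$, with $C'$ constant. The fibre of $\overline\CC$ over $\gamma$ is $\overline{\Delta_\gamma}$. By compactness, every neighbourhood of $\overline{\Delta_\gamma}$ contains $\frac1n\Gamma_{\gamma_n}$ for $n\gg0$. It follows that $\#\Gamma_{\gamma_n}/n^\tau\to\vol_\tau(\Delta_\gamma)$.

The dimension of $W(\beta)$ is the sum, over $\by\in\Gamma_\beta$, of the dimensions of the spaces $W(\beta)_{\nu\geq\by}/W(\beta)_{\nu>\by}$, and each of these is at most $\rho$. Take $z_1,\ldots,z_\rho$ of value $0$ whose residues form a $k$-basis of the residue field of $\nu$. By $(d)$, there are $w\neq0$ and $\beta_0$ with $wz_j\in W(\beta_0)$ for all $j$. For $0\neq w'\in W(\beta-\beta_0)$, the elements $w'wz_j$ show that the dimension at $\by=\nu(w'w)$ equals $\rho$. Therefore
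\[
\rho\cdot\#\Gamma_{\gamma_n-\beta_0}\leq\dim_kW(\gamma_n)\leq\rho\cdot\#\Gamma_{\gamma_n}.
\]
Since also $(\gamma_n-\beta_0)/n\to\gamma$, this proves $(i)$.

$(ii)$ and $(iii)$. We have $\Delta_{t\gamma}=t\Delta_\gamma$ for $t>0$, and $\Delta_\gamma+\Delta_{\gamma'}\subseteq\Delta_{\gamma+\gamma'}$. The assertions follow from the Brunn--Minkowski inequality and the continuity of concave functions on open sets. If $\tau=0$, then $\vol_W$ is constant on $\OO$.
\end{proof}

\section{Filtrations of ideals in a local ring}\label{sec3}

\subsection{Setup}\label{setup}
Let $(R,\mm,k)$ be a Noetherian local ring of dimension $d\geq1$, and $\qq$ an $\mm$-primary ideal of multiplicity $e(\qq)$. A \emph{filtration} is a descending chain of ideals $\II=\{I_n\}_{n\in\NN}$ with $I_0=R$ and $I_nI_{n'}\subseteq I_{n+n'}$. We set $I_n=R$ for $n<0$; the last inclusion then holds for all integers $n,n'$.

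\begin{definition}
Put $h_n(m)=\lambda\big((I_n\cap\qq^m)/(I_n\cap\qq^{m+1})\big)$. The \emph{density function} of $\II$ with respect to $\qq$ is
\[
f_\II(x)=\limsup_{n\to\infty}\frac{h_n(\lfloor xn\rfloor)}{n^{d-1}/d!}\quad\text{for }x>0,\qquad f_\II(x)=0\quad\text{for }x\leq0.
\]
\end{definition}

Let $N(\widehat R)$ be the nilradical of $\widehat R$, and $\nn$ the intersection of the primes $P$ of $\widehat R$ with $\dim\widehat R/P=d$. Dimensions of ideals are their dimensions as modules. Each of the conditions $\dim N(\widehat R)<d$ and $\dim\nn<d$ says that $\widehat R_P$ is a field for all these $P$. They hold, for example, if $R$ is reduced and excellent.

Let $v_1,\ldots,v_s$ be the Rees valuations of $\qq(\widehat R/\nn)$, normalized to have value group $\ZZ$, and regarded as maps $\widehat R\to\NN\cup\{\infty\}$. Put $b_i=v_i(\qq)>0$ and $\bb=(b_1,\ldots,b_s)$. We recall their properties from \cite[Chapter 10]{HS06}.
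\begin{itemize}
\item Each $v_i$ is the order of vanishing along a component of the closed fibre of the normalized blow-up of $\qq(\widehat R/P)$, for some $P$ as above. As $\widehat R/P$ is excellent, the residue field $\kappa_i$ of $v_i$ is finitely generated of transcendence degree $d-1$ over $k$.
\item For every $m$, the ideal $\mathfrak b_m=\{g\in\widehat R\mid v_i(g)\geq mb_i\text{ for all }i\}$ is the preimage of the integral closure of $\qq^m(\widehat R/\nn)$. This fails for some $m$ if any $v_i$ is omitted.
\end{itemize}
Since $\widehat R/\nn$ is complete and reduced, a theorem of Rees \cite[Theorem 1.4]{Ree61} provides an integer $c_0$ with
\begin{equation}\label{rees}
\qq^m\widehat R\subseteq\mathfrak b_m\subseteq\qq^{m-c_0}\widehat R+\nn\qquad\text{for all }m\geq c_0.
\end{equation}
Finally, by subadditivity we may define
\[
\omega_i=\lim_{n\to\infty}\frac{v_i(I_n)}{nb_i}=\inf_{n\geq1}\frac{v_i(I_n)}{nb_i}\in[0,\infty].
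\]
Note that $\omega_i=\infty$ exactly when $v_i(I_1)=\infty$.

\subsection{Main Theorem}

\begin{theorem}\label{main}
In Setup \ref{setup}, assume that $\dim N(\widehat R)<d$. There are positive numbers $\mu_1,\ldots,\mu_s$ with sum $e(\qq)$, depending only on $R$ and $\qq$, such that every filtration $\II$ has the following properties.
\begin{enumerate}[$(i)$]
\item Let $x>0$ and $x\notin\{\omega_1,\ldots,\omega_s\}$. Then $f_\II$ is continuous at $x$, and
\[
f_\II(x)=\lim_{n\to\infty}\frac{h_n(m_n)}{n^{d-1}/d!}\qquad\text{whenever }m_n/n\to x.
\]
\item There are $\alpha_i\in[\omega_i,\infty]$, finite if $\omega_i$ is finite, with $\min_i\alpha_i=\min_i\omega_i$, and concave functions $\phi_i$ on $(\alpha_i,\infty)$ with $x-\alpha_i\leq\phi_i(x)\leq x$, such that
\[
f_\II(x)=d\sum_{\{i\,\mid\,\alpha_i<x\}}\mu_i\,\phi_i(x)^{d-1}\qquad\text{for all }x\notin\{\omega_1,\ldots,\omega_s\}.
\]
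\item The function $f_\II$ is nondecreasing, and is differentiable outside a countable set.
\item For all $x>0$,
\[
\int_0^xf_\II(t)\,dt=\lim_{n\to\infty}\frac{\lambda\big(I_n/(I_n\cap\qq^{\lfloor xn\rfloor})\big)}{n^d/d!}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{graded}
If $\gr_\mm(R)$ is a domain, then so is $\widehat R$, and the order function is the only Rees valuation of $\mm$. This applies to a standard graded domain over any field, localized at its graded maximal ideal. For a filtration of graded ideals we then have $h_n(m)=\dim_k(I_n)_m$, $s=1$ and $\mu_1=e(R)$, and $\alpha_1=\omega_1$ is the Waldschmidt constant. The function $x-\phi_1(x)$ is convex and bounded, hence nonincreasing, so $\phi_1(x+y)\geq\phi_1(x)+y\geq\phi_1(x)+\phi_1(y)$. Thus Theorem \ref{main} contains \cite[Theorem 3.4]{DT26} and its local version there.
\end{remark}

\subsection{Two choices of elements}

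\begin{lemma}\label{separate}
For each $i$ there is $u_i\in R$ such that all $v_j(u_i)$ are finite and positive, and $v_i(u_i)/b_i<v_j(u_i)/b_j$ for all $j\neq i$.
\end{lemma}

\begin{proof}
As $v_i$ cannot be omitted, there are $g\in\widehat R$ and $m$ with $v_i(g)<mb_i$ and $v_j(g)\geq mb_j$ for $j\neq i$. Multiplying $g$ by an element of $\qq$ of $v_i$-value $b_i$ and increasing $m$ by one, we may assume $v_i(g)>0$. These inequalities survive a change of $g$ by an element of a high power of $\mm\widehat R$, so we may take $g\in R$. Let $y\in\mm$ lie in no minimal prime of $R$. Then all $v_j(y)$ are finite and positive, and $u_i=g+y^M$ works for $M\gg0$.
\end{proof}

Let $q_1,\ldots,q_\ell$ generate $\qq$, and put
\begin{equation}\label{generic}
R'=R[T_1,\ldots,T_\ell]_{\mm R[T_1,\ldots,T_\ell]},\qquad u=T_1q_1+\cdots+T_\ell q_\ell.
\end{equation}
The ring $R'$ is flat over $R$ with maximal ideal $\mm R'$, so extension to $R'$ preserves lengths, dimensions and finite intersections. For a finite $R$-module $M$, the associated primes of $M\otimes_RR'$ are the ideals $PR'$ with $P$ associated to $M$. Moreover, $u\in PR'$ only if $P=\mm$.

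\begin{lemma}\label{monotone}
There is $m_0$ such that multiplication by $u$ is injective on the components of $\gr_{\qq R'}(R')$ of degree $m\geq m_0$. Consequently, $h_n(m)\leq h_n(m+1)$ for all $m\geq m_0$ and all $n$.
\end{lemma}

\begin{proof}
Let $G=\gr_\qq(R)$. The ring $G'=\gr_{\qq R'}(R')$ is a localization of $G[T_1,\ldots,T_\ell]$, so its associated primes are extended from $G$. An extended prime containing the class $u^*\in G'_1$ of $u$ contains the classes of all $q_j$. Hence $(0:u^*)$ is killed by a power of $G'_+$, and vanishes in large degrees. For the second assertion, note that $(I_n\cap\qq^m)R'/(I_n\cap\qq^{m+1})R'$ is a submodule of $G'_m$ which $u^*$ maps into the corresponding submodule of $G'_{m+1}$.
\end{proof}

The numbers $h_n(m)$ and $\omega_i$ do not change under completion. \emph{Until the end of Section \ref{proofmain}, we assume that $R$ is complete and $\dim\nn<d$.}

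\subsection{A multigraded construction}
Let $\be_1,\ldots,\be_s$ be the standard basis of $\RR^s$. For $(n,\ba)\in\ZZ\times\ZZ^s$, put
\[
I_n(\ba)=\{g\in I_n\mid v_j(g)\geq a_j\text{ for all }j\}.
\]
Fix a uniformizer $\pi_i$ of $v_i$, and let $W_i(n,\ba)\subseteq\kappa_i$ be the set of residues of the elements $g/\pi_i^{a_i}$ with $g\in I_n(\ba)$. This is a $k$-subspace, and
\begin{equation}\label{step}
W_i(n,\ba)\cong I_n(\ba)/I_n(\ba+\be_i).
\end{equation}
We also fix, independently of $\II$, a valuation $\nu_i$ of $\kappa_i$ as in Section \ref{sec2}, with residue degree $\rho_i$. We write $\Sigma_i$, $\Gamma_i$, $\OO_i$, $\CC_i$ for the objects attached there to $W_i$.

\begin{lemma}\label{properties}
The family $W_i$ is admissible, with $\tau=d-1$. If $\omega_i<\infty$, then $(0,\bb)$ and $(0,\be_i)$ belong to $\OO_i$. If $\omega_i=\infty$, then $\overline{\OO_i}$ contains no point $(1,\ba)$.
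\end{lemma}

\begin{proof}
Condition $(a)$ of Definition \ref{admissible} is clear. If $a_i<0$, then $W_i(n,\ba)=0$. If $a=a_i\geq0$, then $W_i(n,\ba)$ embeds in
$H_a=\{g\in R\mid v_i(g)\geq a\}/\{g\in R\mid v_i(g)>a\}$.
Multiplication by an element of value $b_i$ embeds $H_a$ in $H_{a+b_i}$. Therefore
\[
(a+1)\dim_kH_a\leq\sum_{j=0}^a\dim_kH_{a+jb_i}\leq\lambda\big(R/\mm^{a(1+b_i)+1}\big)=O\big((a+1)^d\big),
\]
which proves $(b)$. The support $\Sigma_i$ lies in the half-space $a_i\geq0$, and contains the vectors
\begin{equation}\label{vectors}
(-1,\mathbf 0),\qquad(0,-\be_j)\ \ (j\neq i),\qquad(n,v_i(g)\be_i)\ \ (g\in I_n,\ v_i(g)<\infty).
\end{equation}
These generate $\ZZ^{1+s}$ because $v_i$ has value group $\ZZ$, so $(c)$ holds. Finitely many elements of $\kappa_i$ are the residues of fractions $g_j/g$ with $g_j,g\in R$ and $v_i(g_j)\geq v_i(g)=a$, where $a<\infty$. Multiplication by the residue of $g/\pi_i^a$ moves them into $W_i(0,a\be_i)$. This proves $(d)$.

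By Lemma \ref{separate}, $\Sigma_i$ contains $(0,\mathbf v)$ with $\mathbf v=(v_j(u_i))_j$, and $\bb$ is a combination with strictly positive coefficients of the basis $\{\mathbf v\}\cup\{-\be_j\mid j\neq i\}$ of $\RR^s$. So $\Con(\Sigma_i)$ contains a neighbourhood of $(0,\bb)$ in the hyperplane $\{0\}\times\RR^s$. If $\omega_i<\infty$, then by \eqref{vectors} it contains points on both sides of this hyperplane, whence $(0,\bb)\in\OO_i$. Since $b_i\be_i=\bb-\sum_{j\neq i}b_j\be_j$, we get $(0,\be_i)\in\OO_i$ from \eqref{absorb}. If $\omega_i=\infty$, then $W_i(n,\ba)=0$ for all $n\geq1$.
\end{proof}

For $\ba\in\RR^s$ and $x\in\RR$, define
\begin{equation}\label{components}
g_i(\ba)=d!\cdot\vol_{W_i}(1,\ba),\qquad f_i(x)=b_i\,g_i(x\bb),\qquad\tilde f_\II=f_1+\cdots+f_s.
\end{equation}
The spaces $W_i(0,\ba)$ do not depend on $\II$. Applying Lemma \ref{properties} and Proposition \ref{volume} to the constant filtration $\{R\}_{n\in\NN}$, we see that
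\[
\mu_i=(d-1)!\,b_i\lim_{n\to\infty}\frac{\dim_kW_i(0,n\bb)}{n^{d-1}}
\]
exists and is positive. For any filtration with $\omega_i<\infty$ we have $d\mu_i=d!\,b_i\vol_{W_i}(0,\bb)$.

\begin{lemma}\label{shape}
The set $\{x\mid(1,x\bb)\in\OO_i\}$ is an interval $(\alpha_i,\infty)$, where $\alpha_i\geq\omega_i$, and $\alpha_i$ is finite if $\omega_i$ is. The function $f_i$ is nondecreasing and vanishes for $x\leq\alpha_i$. On $(\alpha_i,\infty)$ it equals $d\mu_i\phi_i^{d-1}$, where $\phi_i$ is concave and $x-\alpha_i\leq\phi_i(x)\leq x$. Moreover, $\min_i\alpha_i=\min_i\omega_i$.
\end{lemma}

\begin{proof}
If $\omega_i=\infty$, the set is empty and we put $\alpha_i=\infty$. Let $\omega_i<\infty$. As $(0,\bb)\in\OO_i$, the set contains all large $x$, and by \eqref{absorb} it is an open interval. Every $(n,\ba)\in\Sigma_i$ satisfies $a_i\geq nb_i\omega_i$, so $\alpha_i\geq\omega_i$. Monotonicity follows from Proposition \ref{volume}$(iii)$.

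If $d=1$, then $f_i=\mu_i$ on $(\alpha_i,\infty)$, and we take $\phi_i(x)=x$. If $d\geq2$, put $\phi_i=(f_i/d\mu_i)^{1/(d-1)}$. By Proposition \ref{volume}$(ii)$, $\phi_i$ is concave and $\phi_i(x+y)\geq\phi_i(x)+y$ for $x>\alpha_i$ and $y>0$. This gives the lower bound. The upper bound follows from $W_i(n,\ba)\subseteq W_i(0,\ba)$ and Proposition \ref{volume}$(i)$.

Finally, let $g\in I_n$ with $n\geq1$, and suppose that $t=\min_jv_j(g)/b_j$ is finite and attained at $i$. The element $g^{b_i}$ shows that $(nb_i,v_i(g)\bb)\in\Sigma_i$. By \eqref{absorb}, $\alpha_i\leq t/n$. The infimum over $g$ and $n$ gives $\min_i\alpha_i\leq\min_i\omega_i$.
\end{proof}

\subsection{Existence of the limit}
For $\ba\in\RR^s$, let
\[
L_n(\ba)=\frac{\lambda\big(I_n/I_n(\lfloor n\ba\rfloor)\big)}{n^d/d!},
\]
where the floor is taken in each coordinate. This is finite, and nondecreasing in each coordinate of $\ba$.

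\begin{lemma}\label{path}
Let $\ba\in\RR^s$, $T\geq0$, and $\bw=(w_1,\ldots,w_s)\in\{\bb,\be_1,\ldots,\be_s\}$. Then
\[
\lim_{n\to\infty}\big(L_n(\ba+T\bw)-L_n(\ba)\big)=\int_0^T\sum_{i=1}^sw_i\,g_i(\ba+t\bw)\,dt.
\]
\end{lemma}

\begin{proof}
Put $\bc_n(t)=\lfloor n\ba\rfloor+\lfloor nt\rfloor\bw$ and
\[
\ell_n(t)=\frac{\lambda\big(I_n(\bc_n(t))/I_n(\bc_n(t)+\bw)\big)}{n^{d-1}/d!}.
\]
By \eqref{step} and Definition \ref{admissible}$(b)$, a bounded change of an integer vector $\bc$ of size $O(n)$ changes $\lambda(I_n/I_n(\bc))$ by $O(n^{d-1})$. Hence the $\ell_n$ are uniformly bounded on $[0,T]$, and
\[
L_n(\ba+T\bw)-L_n(\ba)=\int_0^T\ell_n(t)\,dt+O(1/n).
\]
Pass from $\bc_n(t)$ to $\bc_n(t)+\bw$ by unit steps, $w_i$ of them in the direction $\be_i$. Each such step contributes $\dim_kW_i(n,\bc)$ to the length, with $\bc=n(\ba+t\bw)+O(1)$. If $w_i>0$, then Lemma \ref{properties} and \eqref{absorb} show that $(1,\ba+t\bw)\in\partial\OO_i$ for at most one $t$. So Proposition \ref{volume}$(i)$ gives $\ell_n(t)\to\sum_iw_ig_i(\ba+t\bw)$ for all but finitely many $t$. Dominated convergence finishes the proof.
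\end{proof}

\begin{proposition}\label{limit}
For every $x>0$,
\begin{equation}\label{integral}
\lim_{n\to\infty}\frac{\lambda\big(I_n/(I_n\cap\qq^{\lfloor xn\rfloor})\big)}{n^d/d!}=\int_0^x\tilde f_\II(t)\,dt.
\end{equation}
If $m_n/n\to x$, then every limit point of $d!\,h_n(m_n)/n^{d-1}$ lies between the one-sided limits $\tilde f_\II(x-)$ and $\tilde f_\II(x+)$.
\end{proposition}

\begin{proof}
By \eqref{rees} and the assumption $\dim\nn<d$,
\[
\lambda\big(I_n(m\bb)/(I_n\cap\qq^m)\big)\leq\lambda(\mathfrak b_m/\qq^m)\leq\lambda(\qq^{m-c_0}/\qq^m)+\lambda(\nn/\qq^m\nn)=O(m^{d-1}),
\]
uniformly in $n$. Since $L_n(\mathbf 0)=0$, Lemma \ref{path} with $\ba=\mathbf 0$ and $\bw=\bb$ gives \eqref{integral}.

Fix $0<\epsilon<x/2$. For $n\gg0$, Lemma \ref{monotone} shows that $h_n(m_n)$ is at most the average of the $h_n(m)$ with $\lfloor(x+\epsilon)n\rfloor\leq m<\lfloor(x+2\epsilon)n\rfloor$. By \eqref{integral},
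\[
\limsup_{n\to\infty}\frac{h_n(m_n)}{n^{d-1}/d!}\leq\frac1\epsilon\int_{x+\epsilon}^{x+2\epsilon}\tilde f_\II(t)\,dt\leq\tilde f_\II(x+2\epsilon).
\]
In the same way, the lower limit is at least $\tilde f_\II(x-2\epsilon)$. Now let $\epsilon\to0$.
\end{proof}

\subsection{Location of the jumps}
The function $f_i$ can be discontinuous only at $\alpha_i$, which may be larger than $\omega_i$; see Example \ref{corner}.

\begin{proposition}\label{nojump}
If $\omega_i<\alpha_i$, then $f_i$ is continuous at $\alpha_i$.
\end{proposition}

\begin{proof}
Put $x=\alpha_i>0$ and $\eta=\lim_{t\downarrow x}g_i(t\bb)$. We must prove $\eta=0$. Since $\omega_i<x$, there are $p\geq1$ and $g\in I_p$ such that
\[
y:=v_i(g)/p<xb_i.
\]
By \eqref{vectors}, $(1,y\be_i)\in\overline{\OO_i}$. For $0<\delta<1$, consider the parallelogram with vertices
\[
\ba_0=(1-\delta)x\bb,\qquad\ba_1=x\bb,\qquad\ba_2=\ba_1+\delta y\be_i,\qquad\ba_3=\ba_0+\delta y\be_i.
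\]
As $L_n(\ba_3)\geq L_n(\ba_0)$, we have
\[
L_n(\ba_2)-L_n(\ba_3)\leq\big(L_n(\ba_2)-L_n(\ba_1)\big)+\big(L_n(\ba_1)-L_n(\ba_0)\big).
\]
By Lemma \ref{path}, this becomes
\begin{equation}\label{parallelogram}
\int_0^{\delta x}\sum_jb_j\,g_j(\ba_3+t\bb)\,dt\leq\int_0^{\delta y}g_i(x\bb+t\be_i)\,dt+\int_{x-\delta x}^x\tilde f_\II(t)\,dt.
\end{equation}
We estimate both sides as $\delta\to0$.

Choose $M>0$ with $(0,M\bb-\be_i)\in\OO_i$. Proposition \ref{volume}$(iii)$ gives $g_i(x\bb+t\be_i)\leq g_i((x+Mt)\bb)$ for $t>0$. So the right side of \eqref{parallelogram} is at most
\[
\delta y\eta+\delta x\tilde f_\II(x)+o(\delta).
\]

For the left side, let $0<t\leq\delta x$ and write
\[
(1,\ba_3+t\bb)=(1-\delta)\big(1,(x+t)\bb\big)+\delta\big((1,y\be_i)+(0,t\bb)\big).
\]
Both summands lie in $\OO_i$, the second by \eqref{absorb}. Hence
\[
g_i(\ba_3+t\bb)\geq(1-\delta)^{d-1}g_i((x+t)\bb)\geq(1-\delta)^{d-1}\eta.
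\]
If $\alpha_j<x$, then $g_j$ is continuous at $x\bb$, and the sum of the $b_jg_j(x\bb)$ over these $j$ is $\tilde f_\II(x)$. The remaining $g_j$ are nonnegative. So the left side of \eqref{parallelogram} is at least
\[
\delta xb_i\eta+\delta x\tilde f_\II(x)-o(\delta).
\]
Dividing by $\delta$ and letting $\delta\to0$, we find $xb_i\eta\leq y\eta$. Since $y<xb_i$, this forces $\eta=0$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{shape} and Proposition \ref{nojump}, $\tilde f_\II$ is nondecreasing and continuous outside $\{\omega_1,\ldots,\omega_s\}$. Proposition \ref{limit} gives $\tilde f_\II(x-)\leq f_\II(x)\leq\tilde f_\II(x+)$ for all $x$, and proves $(i)$ and $(iv)$. Part $(ii)$ is now Lemma \ref{shape}. Part $(iii)$ follows, because a concave function is differentiable outside a countable set.

For the constant filtration we have $W_i(n,\ba)=W_i(0,\ba)$, so $\alpha_i=0$ and $f_i(x)=d\mu_ix^{d-1}$ for $x>0$. In this case $(iv)$ reads $\sum_i\mu_i=e(\qq)$.
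\end{proof}

\subsection{Optimality}
The limit can fail to exist at a point $\omega_i$. For $I_n=\qq^{\lceil n/2\rceil}$, the number $h_n(\lfloor n/2\rfloor)$ is zero for odd $n$ and equals $\lambda(\qq^{n/2}/\qq^{n/2+1})$ for even $n$. The first part of the next theorem adapts the examples of Cutkosky and of Dao and Smirnov given in \cite{Cut14}.

\begin{theorem}\label{sharp}
Let $R$ and $\qq$ be as in Setup \ref{setup}.
\begin{enumerate}[$(i)$]
\item If $\dim N(\widehat R)=d$, then there is a filtration for which $h_n(\lfloor xn\rfloor)/n^{d-1}$ diverges for every $x\in(0,1)$.
\item If $\dim N(\widehat R)<d$, then there is an ideal $I$ such that the density function of $\{I^n\}$ has exactly $s$ discontinuities.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$. Our ideals will contain powers of $\qq$, so we may assume that $R$ is complete. The nilradical has an associated prime $P=(0:z)$ with $\dim R/P=d$ and $z$ nilpotent. Then $z\in P$, so $z^2=0$. Choose $\sigma\colon\NN\to\NN$ with $\sigma(0)=0$ and increments in $\{0,1\}$, such that $\sigma(n)/n$ has lower limit $0$ and upper limit $1$. As $\sigma(n+n')\leq\sigma(n)+n'$, the ideals
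\[
I_n=\qq^n+z\qq^{\sigma(n)}
\]
form a filtration. Let $0<x<1$ and $m=\lfloor xn\rfloor$. Along a subsequence with $\sigma(n)/n\to1$, we eventually have $I_n\subseteq\qq^{m+1}$, so $h_n(m)=0$. Along a subsequence with $\sigma(n)/n\to0$, the Artin--Rees lemma eventually gives $zR\cap\qq^m\subseteq I_n$, so
\[
h_n(m)\geq\lambda\big((zR\cap\qq^m)/(zR\cap\qq^{m+1})\big).
\]
Since $\dim zR=d$, the right side is a nonzero polynomial of degree $d-1$ in $m$ for $m\gg0$.

$(ii)$. Let $z=\prod_lu_l^{n_l}$, with $u_l$ as in Lemma \ref{separate}. For $i\neq j$, the difference $v_i(z)/b_i-v_j(z)/b_j$ is a nonzero linear form in the exponents. We may thus choose $z$ so that the $v_i(z)/b_i$ are distinct. Take an integer $M\geq b_jv_i(z)/b_i$ for all $i,j$, and put $\bc_i=M\sum_{j\neq i}\be_j$. Let $W_i^0$ and $\OO_i^0$ refer to the constant filtration of $\widehat R$. Choose an integer $N\geq1$ with $(0,N\bb+\bc_i)\in\OO_i^0$ for all $i$, and let $I=z\qq^N$. The numbers $\omega_i=N+v_i(z)/b_i$ of $\{I^n\}$ are distinct.

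Let $t>0$ be rational, and let $n$ be such that $nt$ is an integer at least $c_0$. Suppose that the vector of values of $g\in\widehat R$ is at least $n((N+t)\bb+\bc_i)$. By \eqref{rees}, after changing $g$ by an element of $\nn$ we have $z^ng\in I^n\widehat R$. The choice of $M$ gives $v_j(z^ng)\geq n(\omega_i+t)b_j$ for all $j$. Hence multiplication by $z^n$ induces an injection
\[
W_i^0\big(0,n((N+t)\bb+\bc_i)\big)\hookrightarrow W_i\big(n,n(\omega_i+t)\bb\big).
\]
If $\omega_i+t\neq\alpha_i$, Proposition \ref{volume} now yields
\[
f_i(\omega_i+t)\geq d!\,b_i\vol_{W_i^0}(0,N\bb+\bc_i)>0,
\]
and the bound is independent of $t$. Since $f_i(\omega_i)=0$ and all $f_j$ are nondecreasing, the density function jumps at each $\omega_i$. By Theorem \ref{main}, it has no other discontinuity.
\end{proof}

\section{Convex bodies, approximation and epsilon multiplicity}\label{sec4}

We keep Setup \ref{setup} and assume $\dim N(\widehat R)<d$. We write $f_i^\II$ for the function $f_i$ of \eqref{components}, formed with the extension of $\II$ to $\widehat R$.

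\subsection{Comparison of filtrations}
For graded domains, statements close to $(ii)$ and $(iii)$ below are proved in \cite[Sections 3 and 4]{DT26}. We need them for each Rees valuation separately. For $p\geq1$, let $\II^{\langle p\rangle}$ be the Noetherian filtration $\{I_p^{\lceil n/p\rceil}\}_{n\in\NN}$. It is contained in $\II$.

\begin{proposition}\label{compare}
Let $\II$, $\JJ$, $\mathbb K$ be filtrations, and let $1\leq i\leq s$.
\begin{enumerate}[$(i)$]
\item If $I_n\subseteq J_n$ for all $n$, then $f_i^\II\leq f_i^\JJ$.
\item If $I_nJ_n\subseteq K_{2n}$ for all $n$, then for every $c>0$,
\[
\Big(\int_0^cf_i^{\mathbb K}(x)\,dx\Big)^2\geq\int_0^cf_i^\II(x)\,dx\cdot\int_0^cf_i^\JJ(x)\,dx.
\]
\item For every $x\in\RR$, we have $f_i^{\II^{\langle p!\rangle}}(x)\to f_i^\II(x)$ as $p\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the subsets of $\RR^{d-1}\times\RR^s$ given by
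\[
E(\II)=\big\{\tfrac1n(\by,\ba)\mid(\by,n,\ba)\in\Gamma_i,\ n\geq1\big\},\qquad D(\II)=\{(\by,\ba)\mid(\by,1,\ba)\in\CC_i\}.
\]
Both are empty if $\omega_i=\infty$. Otherwise $D(\II)$ is nonempty, open and convex, its closure contains $E(\II)$, and its rational points lie in $E(\II)$ by Theorem \ref{KK}. So in all cases $\overline{E(\II)}$ is convex with interior $D(\II)$. By definition,
\begin{equation}\label{slice}
f_i^\II(x)=d!\,b_i\rho_i\cdot\vol_{d-1}\{\by\mid(\by,x\bb)\in D(\II)\}.
\end{equation}
This proves $(i)$.

$(ii)$. A point of $E(\II)$ and a point of $E(\JJ)$ can be represented with the same $n$, by taking powers of the elements that define them. Multiplying these elements shows that the midpoint lies in $E(\mathbb K)$. Hence $\frac12(D(\II)+D(\JJ))\subseteq D(\mathbb K)$. The same inclusion then holds for the open convex sets
\[
U(\II)=\{(\by,x)\in\RR^{d}\mid 0<x<c,\ (\by,x\bb)\in D(\II)\}.
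\]
By \eqref{slice}, $\int_0^cf_i^\II=d!\,b_i\rho_i\vol_d(U(\II))$. Now apply the Brunn--Minkowski inequality in the form $\vol_d(\frac12(U+U'))^2\geq\vol_d(U)\vol_d(U')$.

$(iii)$. A point of $E(\II)$ defined by $g\in I_n$ lies in $E(\II^{\langle p\rangle})$ whenever $n$ divides $p$, since $g^{p/n}\in I_p$. Each point of $D(\II)$ is interior to the convex hull of finitely many points of $E(\II)$. It therefore lies in $D(\II^{\langle p!\rangle})\subseteq D(\II)$ for all $p\gg0$. The claim follows from \eqref{slice} and dominated convergence.
\end{proof}

\subsection{A density function for the epsilon multiplicity}
Swanson \cite[Theorem 3.4]{Swa97} proved that for an ideal $L$ in a Noetherian ring there is an integer $c$ such that each $L^n$ has a primary decomposition whose components $Q$ satisfy $(\sqrt Q)^{cn}\subseteq Q$. In a local ring with maximal ideal $\mm$, it follows that
\begin{equation}\label{swanson}
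(L^n:\mm^\infty)\cap\mm^{cn}\subseteq L^n\qquad\text{for all }n.
\end{equation}
Together with Theorem \ref{main}, the next corollary answers the question of \cite{DRT25} for the rings under consideration.

\begin{corollary}\label{epsilon}
Let $I$ be an ideal of $R$. The function $f_{\{I^n:\mm^\infty\}}-f_{\{I^n\}}$ is nonnegative, has compact support and finitely many discontinuities, and
\[
\int_0^\infty\big(f_{\{I^n:\mm^\infty\}}(x)-f_{\{I^n\}}(x)\big)\,dx=\lim_{n\to\infty}\frac{\lambda\big((I^n:\mm^\infty)/I^n\big)}{n^d/d!}=\varepsilon(I).
\]
\end{corollary}

\begin{proof}
By \eqref{swanson}, the ideals $I^n$ and $I^n:\mm^\infty$ have the same intersection with $\qq^m$ for $m\geq cn$. So the two density functions agree for $x>c$. Subtract the two instances of Theorem \ref{main}$(iv)$ at $x=c$.
\end{proof}

\section{Saturated filtrations in a local ring}\label{sec5}

\subsection{Setup}\label{setup2}
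We keep Setup \ref{setup}, and assume that $d\geq2$ and $\dim N(\widehat R)<d$. An ideal $I$ is \emph{saturated} if $I:\mm=I$, and a filtration is saturated if all its members are. (The word has a different meaning in \cite{BLQ24}.) This property is preserved by completion.

\subsection{Generic hypersurface sections}
Let $R'$ and $u$ be as in \eqref{generic}. Put $\overline R=R'/uR'$, with maximal ideal $\overline\mm$.

\begin{lemma}\label{section}
Assume that $R$ is complete.
\begin{enumerate}[$(i)$]
\item The ring $\overline R$ has dimension $d-1$, and the nilradical of its completion has dimension less than $d-1$.
\item For every saturated ideal $I$ of $R$ and every $m\geq m_0$, with $m_0$ as in Lemma \ref{monotone},
\[
0\leq\lambda\big(I\overline R/(I\cap\qq^{m+1})\overline R\big)-\lambda\big((I\cap\qq^m)/(I\cap\qq^{m+1})\big)\leq\lambda(R/\qq^{m_0}).
\]
\end{enumerate}
\end{lemma}

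\begin{proof}
$(i)$. The element $u$ lies in no prime $PR'$ with $P\neq\mm$. Hence $\dim\overline R=d-1$. For the same reason $\nn R'/u\nn R'$ has dimension at most $d-2$, and so does its quotient $\nn\overline R$. After inverting $q_j$, the ring $\overline R/\nn\overline R$ becomes a localization of $(R/\nn)_{q_j}[T_1,\ldots,T_\ell]/(u)$. Solving for $T_j$ shows that the latter is a polynomial ring over a reduced ring. So the nilradical of $\overline R/\nn\overline R$ has finite length, and the nilradical of $\overline R$ has dimension at most $d-2$. Since $\overline R$ is excellent, its nilradical generates that of its completion.

$(ii)$. Extend all ideals to $R'$, keeping their names. Since $I$ is saturated, $u$ is a nonzerodivisor on $R'/I$. Thus $I\cap uR'=uI$ and $I\overline R=I/uI$. The map
\[
I/(I\cap\qq^m)\xrightarrow{\ u\ }I/(I\cap\qq^{m+1})
\]
therefore has cokernel $I\overline R/(I\cap\qq^{m+1})\overline R$, and the difference in the statement is the length of its kernel. This kernel embeds in $(\qq^{m+1}:u)/\qq^m$. By Lemma \ref{monotone}, $(\qq^{m+1}:u)\cap\qq^{m_0}=\qq^m$, so the last module embeds in $R'/\qq^{m_0}$.
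\end{proof}

\subsection{Convexity and differentiability of the density function}
In Step 1 below we derive convexity from the Brunn--Minkowski inequality by truncating at a large height. This device is modelled on the treatment of coconvex bodies by Khovanskii and Timorin \cite{KT14}.

\begin{theorem}\label{saturated}
In Setup \ref{setup2}, let $\II$ be a saturated filtration, and let $\alpha_1,\ldots,\alpha_s$ be as in Theorem \ref{main}.
\begin{enumerate}[$(i)$]
\item The sequence $d!\,h_n(\lfloor xn\rfloor)/n^{d-1}$ converges to $f_\II(x)$ for every $x\geq0$.
\item The function $f_\II$ is convex on $\RR$. In particular, it is continuous.
\item On $\RR\setminus\{\alpha_1,\ldots,\alpha_s\}$, the function $f_\II$ is differentiable and its derivative is locally Lipschitz.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $R$ is complete.

\emph{Step 1. The function $\tilde f_\II$ is convex if $I_n=J^{\lceil n/p\rceil}:\mm^\infty$ for an ideal $J$ and some $p\geq1$.}
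For real $x\geq0$, define a filtration $\mathbb M^x$ of $\overline R$ by
\[
M_n^x=(I_n\cap\qq^{\lceil xn\rceil})\overline R.
\]
It decreases as $x$ increases, and
\begin{equation}\label{midpoint}
M_n^xM_n^{x'}\subseteq M_{2n}^{(x+x')/2}.
\end{equation}
By Lemma \ref{section}$(i)$, Sections \ref{sec3} and \ref{sec4} apply to the ring $\overline R$ and the ideal $\overline\mm$. With $j$ indexing the Rees valuations for this pair, put
\[
V_j(x,c)=\int_0^cf_j^{\mathbb M^x}(t)\,dt.
\]
This is nonincreasing in $x$ by Proposition \ref{compare}$(i)$.

Fix an integer $b\geq1$, and let $L=J\qq^{pb}\overline R$. For $0\leq x\leq b$ and $l=\lceil n/p\rceil$, we have
\[
L^l\subseteq M_n^x\subseteq M_n^0\subseteq L^l:\overline\mm^{\,\infty}.
\]
By \eqref{swanson}, there is $c_1$ such that $M_n^x\cap\overline\mm^{\,cn}=M_n^0\cap\overline\mm^{\,cn}$ for all integers $c\geq c_1$, all $n$, and all $x\in[0,b]$. Theorem \ref{main}$(iv)$ for $\overline R$ now gives
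\begin{equation}\label{psi}
\psi(x):=\lim_{n\to\infty}\frac{\lambda(M_n^0/M_n^x)}{n^{d-1}/(d-1)!}=\sum_j\big(V_j(0,c)-V_j(x,c)\big)\qquad(c\geq c_1).
\end{equation}
All summands are nonnegative, so each is at most $\psi(b)$.

Let $x,x'\in[0,b]$. For each $j$, either $f_j^{\mathbb M^0}=0$, in which case $V_j$ vanishes identically, or $V_j(0,c)\to\infty$ as $c\to\infty$. In the second case, $V_j(x,c)$ and $V_j(x',c)$ tend to infinity and differ by at most $\psi(b)$. In both cases
\[
\epsilon_j(c):=\tfrac12\Big(\sqrt{V_j(x,c)}-\sqrt{V_j(x',c)}\Big)^2\longrightarrow0\qquad\text{as }c\to\infty.
\]
By \eqref{midpoint} and Proposition \ref{compare}$(ii)$,
\[
V_j\Big(\frac{x+x'}2,c\Big)\geq\sqrt{V_j(x,c)V_j(x',c)}=\frac{V_j(x,c)+V_j(x',c)}2-\epsilon_j(c).
\]
Substituting in \eqref{psi} and letting $c\to\infty$, we obtain $\psi(\frac{x+x'}2)\leq\frac12(\psi(x)+\psi(x'))$. As $b$ is arbitrary and $\psi$ is nondecreasing, $\psi$ is convex and continuous on $(0,\infty)$.

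For $x>0$, Lemma \ref{section}$(ii)$ gives $\lambda(M_n^0/M_n^x)=h_n(\lceil xn\rceil-1)+O(1)$. By Proposition \ref{limit}, $\tilde f_\II(x)=d\cdot\psi(x)$ for all but finitely many $x>0$. The equality holds for all $x>0$, because $\tilde f_\II$ is monotone and $\psi$ is continuous. Finally, $\tilde f_\II$ is nondecreasing, vanishes for $x\leq0$, and is at most $d\,e(\qq)x^{d-1}$ for $x>0$. It is thus continuous at $0$ and convex on $\RR$.

\emph{Step 2. Proof of $(i)$ and $(ii)$.}
Let $\II$ be any saturated filtration, and let $\mathbb S^p$ be the filtration $\{I_p^{\lceil n/p\rceil}:\mm^\infty\}_{n\in\NN}$. Then $\II^{\langle p\rangle}\subseteq\mathbb S^p\subseteq\II$. By Proposition \ref{compare}$(i)$ and $(iii)$, the functions $\tilde f_{\mathbb S^{p!}}$ converge pointwise to $\tilde f_\II$. They are convex by Step 1, so $\tilde f_\II$ is convex on $\RR$, and hence continuous. Proposition \ref{limit} now shows that $f_\II=\tilde f_\II$ and that the limit exists for every $x>0$. At $x=0$ the limit is zero, as $h_n(0)\leq\lambda(R/\qq)$.

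\emph{Step 3. Proof of $(iii)$.}
Let $B$ be a compact interval containing no $\alpha_i$. On $B$, the function $f_\II$ is the sum of the $d\mu_i\phi_i^{d-1}$ over those $i$ with $B\subset(\alpha_i,\infty)$. For such $i$, the right derivative $\sigma_i$ of $\phi_i$ is bounded on $B$. If $x\pm h\in B$, concavity gives
\[
0<\phi_i(x\pm h)\leq\phi_i(x)\pm\sigma_i(x)h.
\]
Raise both inequalities to the power $d-1$ and add them. The terms linear in $h$ cancel, so there is a constant $C$, depending on $B$, with
\[
f_\II(x+h)+f_\II(x-h)-2f_\II(x)\leq Ch^2.
\]
Thus $f_\II(x)-Cx^2/2$ is concave on $B$, while $f_\II$ is convex. The one-sided derivatives of $f_\II$ therefore agree in the interior of $B$, and $0\leq f_\II'(x')-f_\II'(x)\leq C(x'-x)$ for interior points $x\leq x'$.
\end{proof}

\begin{corollary}\label{conjecture}
Let $R$ be a standard graded domain of dimension $d\geq2$ over a field, with graded maximal ideal $\mm$. Let $\II$ be a filtration of graded ideals and $J\subseteq\mm$ a graded ideal. The density function of $\{I_n:J^\infty\}$ is continuous on $\RR$, and has a locally Lipschitz derivative away from the Waldschmidt constant of $\{I_n:J^\infty\}$. In particular, \cite[Conjecture 1.1]{DT26} holds.
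\end{corollary}

\begin{proof}
The ideals $I_n:J^\infty$ are saturated because $J\subseteq\mm$. Apply Theorem \ref{saturated} to $R_\mm$, using Remark \ref{graded}.
\end{proof}

When $s>1$, a corner can occur in the interior of the support.

\begin{example}\label{corner}
Let $R=k[[X,Y]]$, $\qq=(X^3,XY,Y^3)$ and $I_n=(X^n)$. The Rees valuations are the monomial valuations with weights $(1,2)$ and $(2,1)$. So $\bb=(3,3)$, $\omega_1=1/3$ and $\omega_2=2/3$. Counting monomials, we find that $\int_0^xf_\II$ is twice the area of
\[
\{(\xi,\eta)\mid\xi\geq1,\ \eta\geq0,\ \min(\xi+2\eta,2\xi+\eta)<3x\}.
\]
This gives $f_\II(x)=\max\{0,\,9x-3,\,12x-6\}$, with corners at $1/3$ and $1$. By Theorem \ref{saturated}, $\alpha_1=1/3$ and $\alpha_2=1>\omega_2$.
\end{example}

\section{Classification of density functions in a standard graded domain}\label{sec6}

\subsection{Setup}\label{setup3}
Let $R$ be a standard graded domain of dimension $d\geq1$ over a field $k$, with graded maximal ideal $\mm$. Density functions are taken with respect to $\mm$, as in Remark \ref{graded}. The zero module has infinite depth, so an ideal $I$ is saturated exactly when $\depth R/I\geq1$.

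\begin{definition}
A \emph{profile} is a pair $(\alpha,\phi)$, where $\alpha\geq0$ is real and $\phi$ is a concave function on $(\alpha,\infty)$ with $x-\alpha\leq\phi(x)\leq x$. For $0\leq r<d$, it determines a function $\Phi_{d,r}$ which vanishes for $x\leq\alpha$ and is given for $x>\alpha$ by
\[
\Phi_{d,0}(x)=d\,\phi(x)^{d-1},\qquad\Phi_{d,r}(x)=d\int_\alpha^x\Phi_{d-1,r-1}(t)\,dt\quad(r\geq1).
\]
\end{definition}

Thus $\Phi_{d,r}$ is $d!/(d-r-1)!$ times the $r$-fold integral of $\phi^{d-r-1}$.

\subsection{Density functions and depth}
For polynomial rings and $r=1$, the integral representation in part $(i)$ below appears in the proof of \cite[Theorem 5.2]{DT26}. It is obtained there from generic initial ideals, following \cite{May14,DST15}. We use a generic hyperplane section in their place.

\begin{theorem}\label{classification}
In Setup \ref{setup3}, let $0\leq r\leq d-1$.
\begin{enumerate}[$(i)$]
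\item Let $\II$ be a filtration of nonzero graded ideals with $\depth R/I_n\geq r$ for all $n$, and let $\alpha$ be its Waldschmidt constant. There is a profile $(\alpha,\phi)$ with $f_\II(x)=e(R)\Phi_{d,r}(x)$ for all $x\neq\alpha$.
\item Suppose that $k$ is infinite, and that either $r\leq1$ or $R$ is Cohen--Macaulay. Then every profile arises in this way.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$. We use induction on $r$, over all fields at once. The case $r=0$ is Theorem \ref{main}. Let $r\geq1$, and let $z_1,\ldots,z_\ell$ be a basis of $R_1$. Put
\[
K=k(T_1,\ldots,T_\ell),\quad R_K=R\otimes_kK,\quad u=\sum_jT_jz_j,\quad S=R_K/uR_K,\quad\overline S=S/H^0_\mm(S).
\]
As $R_K$ is a domain, $\overline S$ has dimension $d-1\geq1$ and multiplicity $e(R)$.

We claim that $\overline S$ is a domain containing $R$. Let $B=R[T_1,\ldots,T_\ell]/(u)$. Each $B_{z_j}$ is a polynomial ring over $R_{z_j}$, so it is a domain and embeds in $B_{z_jz_{j'}}$ for every $j'$. The kernel of $B\to B_{z_j}$ is therefore a prime ideal independent of $j$. It equals $H^0_\mm(B)$ and meets $R$ in zero. Since $\overline S$ is a nonzero localization of $B/H^0_\mm(B)$, the claim follows. In particular, $\overline\II=\{I_n\overline S\}$ is a filtration of nonzero graded ideals.

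The associated primes of $R_K/I_nR_K$ are extended from those of $R/I_n$, which differ from $\mm$. So $u$ is a nonzerodivisor on $R_K/I_nR_K$, and $\depth S/I_nS\geq r-1$. If $r\geq2$, then $H^0_\mm(S)\subseteq I_nS$ and $\overline S/I_n\overline S=S/I_nS$. In all cases $\depth\overline S/I_n\overline S\geq r-1$. By induction, $f_{\overline\II}=e(R)\Phi_{d-1,r-1}$ outside one point, for some profile. Since $I_nS\cong I_nR_K/uI_nR_K$,
\[
\dim_k(I_n)_m=\sum_{j=0}^m\dim_K(I_nS)_j=\sum_{j=0}^m\dim_K(I_n\overline S)_j+O(1),
\]
where the error is at most $\dim_KH^0_\mm(S)$. Theorem \ref{main}$(iv)$ for $\overline S$ gives
\[
f_\II(x)=d\int_0^xf_{\overline\II}(t)\,dt=e(R)\Phi_{d,r}(x).
\]
The first entry of the profile is $\inf\{x\mid f_\II(x)>0\}=\alpha$.

$(ii)$. \emph{Step 1. The case $r=0$.}
The function $\theta(x)=x-\phi(x)$ is convex with values in $[0,\alpha]$, hence nonincreasing. For $n\geq1$ and $m>\alpha n$, put $l(n,m)=\lceil n\theta(m/n)\rceil$. Then $0\leq l(n,m)\leq m$. The function $l$ is nonincreasing in $m$ and nondecreasing in $n$, and by convexity
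\[
l(n+n',m+m')\leq l(n,m)+l(n',m').
\]
Choose $0\neq z\in R_1$. These three properties show, in turn, that the spaces
\[
I_n=\bigoplus_{m>\alpha n}z^{l(n,m)}R_{m-l(n,m)}\qquad(n\geq1)
\]
are ideals, are descending, and satisfy $I_nI_{n'}\subseteq I_{n+n'}$. If $m=\lfloor xn\rfloor$ with $x>\alpha$, then $(m-l(n,m))/n\to\phi(x)>0$. Hence $f_\II(x)=d\,e(R)\phi(x)^{d-1}$. Clearly $f_\II(x)=0$ for $x<\alpha$.

\emph{Step 2. The case $r\geq1$.}
Choose a Noether normalization $A=k[y_1,\ldots,y_d]\subseteq R$ by linear forms. By Step 1, the ring $k[y_1,\ldots,y_{d-r}]$ has a filtration with density function $\Phi_{d-r,0}$ away from $\alpha$. Let $\JJ$ be its extension to $A$, so that $\depth A/J_n\geq r$. Adjoining a variable replaces a Hilbert function by its partial sums. Thus $r$ applications of Theorem \ref{main}$(iv)$ give $f_\JJ=\Phi_{d,r}$.

Let $I_n=J_nR:\mm^\infty$. The $A$-module $R$ is torsion-free of rank $e(R)$, so there are graded free $A$-modules $F\subseteq R\subseteq F'$ of this rank. Since $F'/J_nF'$ has positive depth,
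\[
J_nF\subseteq I_n\subseteq J_nF'.
\]
Both outer modules are direct sums of $e(R)$ shifts of $J_n$, and the shifts do not depend on $n$. By Theorem \ref{main}$(i)$, $f_\II=e(R)\Phi_{d,r}$ away from $\alpha$. The filtration $\II$ is saturated, which settles the case $r=1$. If $R$ is Cohen--Macaulay, then it is free over $A$. In that case $\depth R/J_nR\geq r$ and $I_n=J_nR$.
\end{proof}

We end by showing that a Lipschitz derivative is the most that Theorem \ref{saturated} and Corollary \ref{conjecture} can assert.

\begin{corollary}
In Setup \ref{setup3}, let $k$ be infinite and $d\geq3$. There is a saturated filtration of graded ideals whose density function is not twice differentiable at any rational number $x>1$.
\end{corollary}

\begin{proof}
Enumerate these rational numbers as $x_1,x_2,\ldots$, and put
\[
\phi(x)=x-\sum_{j\geq1}2^{-j}\max\{0,\,1-x/x_j\}\qquad(x>1).
\]
Then $(1,\phi)$ is a profile, and $\phi$ has a corner at each $x_j$. Theorem \ref{classification}$(ii)$ gives a saturated filtration with $f_\II'=d(d-1)e(R)\phi^{d-2}$ on $(1,\infty)$. As $\phi>0$ and $d\geq3$, this function is not differentiable at any $x_j$.
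\end{proof}

\end{document}
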